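\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\sat}{sat}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof that Berge Saturation Numbers are Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Berge copy of a graph $F$ is a hypergraph that arises by enlarging the edges of $F$ to distinct hyperedges. The saturation number $\sat_k(n,\text{Berge-}F)$ is the smallest size of a $k$-uniform hypergraph on $n$ vertices that is maximal subject to containing no such copy. English, Gerbner, Methuku and Tait proved that this number is $O(n)$ for $3\leq k\leq 5$, and Xie recently extended their theorem to all $k$. We give a short, self-contained proof for all $k$, in which one extremal choice replaces the case analysis of both papers. The proof applies equally when a family of graphs is forbidden, and so it confirms the full conjecture of English, Gordon, Graber, Methuku and Sullivan.
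\end{abstract}

\section{Introduction}

Let $\cF$ be a family of graphs. A graph is \emph{$\cF$-saturated} if it contains no member of $\cF$ and loses this property whenever an edge is added. The \emph{saturation number} $\sat(n,\cF)$ is the least number of edges of such a graph on $n$ vertices. Erd\H{o}s, Hajnal and Moon \cite{EHM} determined it for cliques, and K\'aszonyi and Tuza \cite{KT} proved that it is always $O(n)$. For a finite family of $k$-uniform hypergraphs, the corresponding bound is $O(n^{k-1})$, by a theorem of Pikhurko \cite{P}.

Much more can be said when the forbidden hypergraphs come from graphs. Following Gerbner and Palmer \cite{GP}, we say that a hypergraph $H$ contains a \emph{Berge-$F$} if the vertices of the graph $F$ can be identified with distinct vertices of $H$, and the edges of $F$ assigned to distinct hyperedges of $H$, so that each edge lies inside its hyperedge. We call $H$ \emph{Berge-$\cF$-free} if this happens for no $F\in\cF$. A $k$-uniform hypergraph that is maximal on its vertex set with this property is \emph{Berge-$\cF$-saturated}, and $\sat_k(n,\text{Berge-}\cF)$ denotes the least number of hyperedges of one on $n$ vertices.

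English, Gordon, Graber, Methuku and Sullivan \cite{EGGMS} conjectured that this number is $O(n)$ for every $k$ and every finite family $\cF$. For a single graph $F$ and $3\leq k\leq 5$, the conjecture was proved by English, Gerbner, Methuku and Tait \cite{EGMT}. Their proof first treats graphs with vertex cover number greater than $k$, and then the feedback numbers $0,1,2,3,4$ one at a time. Gerbner, Patk\'os, Tuza and Vizer \cite{GPTV} obtained the bound in all uniformities for further classes, among them the regular graphs. Recently Xie \cite{X} proved it for every single graph and every $k$. Xie's argument quotes two of the cases from \cite{EGMT}, and divides the remaining graphs into cases that are handled with a degree threshold, an exchange lemma for set systems, Hall's theorem and an edge coloring.

In this paper we give a proof that makes no case distinction and relies on no earlier theorem. Since it costs nothing, we state the result for families. The theorems of \cite{EGMT} and \cite{X} follow by taking $\cF=\{F\}$.

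\begin{theorem}\label{theorem main}
Let $k\geq 2$, and let $\cF$ be a nonempty family of graphs, each with at least one edge. Then
\[
\sat_k(n,\text{Berge-}\cF)=O(n).
\]
\end{theorem}

\subsection{Definitions, notation, and organization}

We fix $k$ and $\cF$ throughout. All graphs and hypergraphs are finite and simple, and a graph may have no vertices. We write $F[W]$ for the subgraph of $F$ induced by $W$, and $F-W$ for the subgraph induced by the other vertices. Given a Berge-$F$ in $H$, we regard $V(F)$ as a subset of $V(H)$, and we say that each edge of $F$ is \emph{represented} by the hyperedge assigned to it.

The \emph{expansion} $G^+$ of a graph $G$ is the $k$-uniform hypergraph formed by adding $k-2$ new vertices to each edge, with no new vertex used twice. Isolated vertices of $G$ are kept. We call $G$ \emph{safe} if $G^+$ is Berge-$\cF$-free, and \emph{unsafe} otherwise. Every subgraph of a safe graph is safe.

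For graphs $G$ and $X$ and a set $S\subseteq V(G)$, let $G\vee_S X$ be the disjoint union of $G$ and $X$ together with all edges between $S$ and $V(X)$. We use this when $X$ is a clique $K_t$, an edgeless graph $\overline{K_m}$ or a star $K_{1,m}$.

\vspace{2mm}

\textbf{Organization of the paper:} Section \ref{section sketch} outlines the argument and says which parts come from earlier work. The complete proof is in Section \ref{section proof}.

\section{Proof of Theorem \ref{theorem main}}

\subsection{Proof Sketch}\label{section sketch}

We take the expansion of a fixed graph $G$, split the other vertices into blocks of size $k-1$, and join each block to each vertex of a set $S\subseteq V(G)$. If this hypergraph is Berge-$\cF$-free, and joining a star to $S$ makes $G$ unsafe, then only linearly many hyperedges can be added to it. This much is essentially due to \cite[Construction 2.1 and Lemma 2.2]{EGMT}, and we need only the simplest form of their construction. As in \cite{X}, we allow $G$ to have vertices outside $S$.

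The difficulty is to keep the construction Berge-$\cF$-free, because a block can hold several adjacent vertices of a forbidden graph. The earlier proofs read off the parameters of the construction from the structure of $F$, which is the source of their cases. The new idea is to minimize over all graphs $G$ instead. We ask that $G$ stay safe when any independent set is joined to $S$ but become unsafe when $K_t$ is joined to $S$, and we make $|S|+t$ as small as possible. A block meets only $|S|$ hyperedges, so a connected piece of a forbidden graph inside a block has at most $|S|+1$ vertices, counting its neighbors in $S$. This is less than $|S|+t$, and so such pieces are harmless by minimality. Finally, we obtain the star by moving a vertex of $K_t$ into $S$, in the spirit of the argument of K\'aszonyi and Tuza \cite{KT} for graphs.

\subsection{Proof}\label{section proof}

\begin{construction}\label{construction}
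Let $G$ be a graph, let $S\subseteq V(G)$, and let $n\geq |V(G^+)|$. Add $n-|V(G^+)|$ vertices to $G^+$, and divide them into \emph{blocks} of size $k-1$, leaving at most $k-2$ of them over. For every block $A$ and every $s\in S$, add the hyperedge $A\cup\{s\}$. The resulting $k$-uniform hypergraph is denoted by $H(n,G,S)$.
\end{construction}

In both $H(n,G,S)$ and $(G\vee_S X)^+$, a hyperedge that does not belong to $G^+$ contains at most one vertex of $G^+$, and that vertex lies in $S$. This gives the following.

\begin{observation}\label{observation}
Suppose that $H(n,G,S)$ or $(G\vee_S X)^+$ contains a Berge-$F$, and let $W=V(F)\setminus V(G^+)$. Then the edges of $F-W$ are represented by hyperedges of $G^+$, and every edge of $F$ with exactly one end in $W$ has its other end in $S$.
\end{observation}

We first show that two properties of $G$ and $S$ suffice for a linear bound.

\begin{lemma}\label{lemma completion}
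Suppose that $G\vee_S K_{1,m}$ is unsafe for some $m$, and that $H(n,G,S)$ is Berge-$\cF$-free for all $n\geq|V(G^+)|$. Then $\sat_k(n,\text{Berge-}\cF)=O(n)$.
\end{lemma}

\begin{proof}
Fix a Berge-$F$ in $(G\vee_S K_{1,m})^+$ with $F\in\cF$, and let $W=V(F)\setminus V(G^+)$. A vertex added by the expansion lies in only one hyperedge, and hence on no cycle of $F$. A cycle in $F[W]$ would therefore be a cycle in $K_{1,m}$, so $F[W]$ is a forest. Define the constants
\[
b=|V(G^+)|+k+k|W|\qquad\text{and}\qquad c=2^b+|W|.
\]

Add hyperedges to $H(n,G,S)$ until it is Berge-$\cF$-saturated, and call these hyperedges \emph{new}. As $H(n,G,S)$ has at most $|E(G)|+|S|n$ hyperedges, it is enough to show that there are at most $cn$ new ones. Suppose there are more. In the hypergraph of new hyperedges, repeatedly delete a vertex of degree at most $c$ together with its hyperedges. This removes at most $cn$ hyperedges, so it ends with a nonempty hypergraph $J$ of minimum degree greater than $c$.

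Order $W$ so that each vertex has at most one earlier neighbor in the forest $F[W]$. In this order, we place the vertices of $W$ at vertices of $J$ lying in distinct blocks. To place $w$, let $x$ be the position of its earlier neighbor, or any vertex of $J$ if it has none. Let $Y$ consist of the blocks used so far and the vertices that lie in no block, so that $|Y|\leq b$. Of the more than $c$ hyperedges of $J$ through $x$, at most $2^b$ lie inside $Y$, and fewer than $|W|$ were selected at earlier steps. Select one of the others, and place $w$ at one of its vertices outside $Y$.

The selected hyperedges represent the edges of $F[W]$. By Observation \ref{observation}, we can keep $F-W$ and its hyperedges where they were in $G^+$, and every remaining edge of $F$ has the form $ws$ with $w\in W$ and $s\in S$. Represent it by $A\cup\{s\}$, where $A$ is the block in which $w$ was placed. All these hyperedges are distinct, since the blocks are distinct and the selected hyperedges are new. Thus the saturated hypergraph contains a Berge-$F$, a contradiction.
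\end{proof}

It remains to choose $G$ and $S$. For a graph $G$, a set $S\subseteq V(G)$ and an integer $t\geq 1$, call the triple $(G,S,t)$ \emph{critical} if
\begin{enumerate}
\item[(i)] $G\vee_S\overline{K_m}$ is safe for every $m\geq 0$, and
\item[(ii)] $G\vee_S K_t$ is unsafe.
\end{enumerate}
Critical triples exist: let $G$ have no vertices, and let $t=|V(F)|$ for some $F\in\cF$. Since $K_1=\overline{K_1}$, every critical triple has $t\geq 2$.

\begin{lemma}\label{lemma free}
If $(G,S,t)$ minimizes $|S|+t$ among all critical triples, then $H(n,G,S)$ is Berge-$\cF$-free for all $n\geq|V(G^+)|$.
\end{lemma}

\begin{proof}
Suppose that $H(n,G,S)$ contains a Berge-$F$ with $F\in\cF$, and let $W=V(F)\setminus V(G^+)$. Let $C_1,\dots,C_q$ be the vertex sets of the components of $F[W]$, and let $S_i$ be the set of vertices of $F-W$ with a neighbor in $C_i$. By Observation \ref{observation}, $S_i\subseteq S$. No hyperedge meets two blocks, so $C_i$ lies in one block or is a single left-over vertex, and hence it meets at most $|S|$ hyperedges. On the other hand, $F$ has at least $|C_i|-1$ edges inside $C_i$ and at least $|S_i|$ edges leaving it. Therefore
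\begin{equation}\label{equation small}
|S_i|+|C_i|\leq |S|+1<|S|+t.
\end{equation}

For $0\leq j\leq q$, let $G_j$ be obtained from $G$ by adding the vertices of $C_1\cup\dots\cup C_j$ and all edges of $F$ incident with them. The graph $G_q$ is unsafe, since in $G_q^+$ the edges of $F-W$ can keep their hyperedges from $G^+$, and every other edge of $F$ can be represented by its own expansion. So there is a least $j$ such that $G_j\vee_S\overline{K_m}$ is unsafe for some $m\geq0$, and $j\geq 1$ by (i). Fix such an $m$, and put
\[
G'=G_{j-1}\vee_S\overline{K_m}.
\]
For every $\ell\geq 0$, the graph $G'\vee_{S_j}\overline{K_\ell}$ is a subgraph of $G_{j-1}\vee_S\overline{K_{m+\ell}}$, and so it is safe by the choice of $j$. The graph $G'\vee_{S_j}K_{|C_j|}$ contains $G_j\vee_S\overline{K_m}$, with $C_j$ placed on the clique, and so it is unsafe. Thus $(G',S_j,|C_j|)$ is critical. By \eqref{equation small}, this contradicts the minimality of $|S|+t$.
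\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
Choose a critical triple $(G,S,t)$ with $|S|+t$ minimum and, subject to this, with $t$ minimum. Let $G'=G\vee_S K_1$, and let $S'$ consist of $S$ and the added vertex. Then
\[
G'\vee_{S'}K_{t-1}=G\vee_S K_t\qquad\text{and}\qquad G'\vee_{S'}\overline{K_m}=G\vee_S K_{1,m}.
\]
Since $|S'|+(t-1)=|S|+t$, the triple $(G',S',t-1)$ is not critical. It satisfies (ii) by the first identity, so it violates (i). By the second identity, $G\vee_S K_{1,m}$ is unsafe for some $m$. Lemma \ref{lemma free} supplies the other hypothesis of Lemma \ref{lemma completion}, and the theorem follows.
\end{proof}

\end{document}
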